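\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\qed}{\hfill$\Box$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cth}{cth}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}
\begin{center}
{\bf\large Wave functions for the hyperbolic Sutherland model with spin.

\smallskip
Dual Hamiltonians}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
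\end{center}

\begin{abstract}\noindent
Kharchev and Khoroshkin proved that, for coupling constant $g>1$, their Mellin--Barnes wave function of the Sutherland model diagonalizes the Ruijsenaars--Macdonald operators. We show that raising by one the arguments of certain Gamma functions in their integral produces Opdam's nonsymmetric hypergeometric function. The new integral satisfies a separate dual equation for each coordinate. As a consequence, their theorem extends to particles with arbitrary spin, for every complex $g$.
\end{abstract}

\section{Introduction}

{\bf 1.} Let $w\mapsto P_w$ be a representation of the symmetric group $S_n$ in a finite dimensional space $V$, and let $P_{ij}$ be the images of the transpositions. The hyperbolic Sutherland model with spin space $V$ has the Hamiltonian
\begin{equation}\label{i1}
H=-\sum_{i=1}^n\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\frac{g(g-P_{ij})}{2\sh^2\frac{x_i-x_j}{2}}.
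\end{equation}
For trivial $V$ and $g>0$, S.~Kharchev and S.~Khoroshkin \cite{KK1} constructed its eigenfunctions in the form $\prod_{i<j}|\sh\frac{x_i-x_j}{2}|^g\,\Phi_\la(x)$, with
\begin{equation}\label{i2}
\Phi_\la(x)=\int\prod_{k=1}^{n-1}
\frac{\prod\limits_{i=1}^{k+1}\prod\limits_{a=1}^{k}\Gamma\big(\ga_{k+1,i}-\ga_{k,a}+\frac g2\big)\Gamma\big(\ga_{k,a}-\ga_{k+1,i}+\frac g2\big)}
{\prod\limits_{a\ne b}\Gamma(\ga_{k,a}-\ga_{k,b})\,\Gamma(\ga_{k,a}-\ga_{k,b}+g)}
\prod_{k=1}^n e^{(\ul\ga_k-\ul\ga_{k-1})x_k}\,d\ga .
\end{equation}
Here $\ga_k=(\ga_{k,1},\dots,\ga_{k,k})$, $\ga_n=\la$, and an underlined tuple means the sum of its entries. The variables $\ga_{k,a}$ with $k<n$ run over $\imath\R$. Throughout the paper $d\ga$ and $d\nu$ denote the product of the measures $dt/(2\pi\imath\,\Gamma(g))$ over all integration variables $t$. Our $\la$ is one half, and our $x$ is twice, the corresponding variable of \cite{KK1,KK2}.

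The main theorem of \cite{KK2} says that for $g>1$ and $r=1,\dots,n$
\begin{equation}\label{i3}
(-1)^{r(n-1)}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{\la_i-\la_j+1-g}{\la_i-\la_j}\,\Phi_{\la+\ve_I}(x)=e_r(e^{x_1},\dots,e^{x_n})\,\Phi_\la(x).
\end{equation}
In this formula $I\subset[n]=\{1,\dots,n\}$, the vector $\ve_I$ is the indicator of $I$, and $e_r$ is the elementary symmetric polynomial.

\medskip
{\bf 2.} The scalar case has been studied further since then. N.~Belousov, L.~Cherepanov, S.~Derkachov and S.~Khoroshkin \cite{BCDK} diagonalized the dual Baxter operator and identified \rf{i2} with a multiple of the Heckman--Opdam hypergeometric function. This allows one to relax the condition $g>1$, and it connects \rf{i3} with the difference equations of O.~Chalykh \cite{Ch} and of J.~F.~van Diejen and E.~Emsiz \cite{DE}.

The model with spin is governed by the Cherednik operators \cite{BGHP}. Their regular joint eigenfunction $G_\la(x)$ was introduced by E.~Opdam \cite{O}, and its difference equations in $\la$ were found by I.~Cherednik \cite{C}. For $n=3$, B.~Amri and M.~Bedhiafi \cite{AB} wrote $G_\la$ as an integral over space variables. Eigenfunctions of the $q$-difference Cherednik operators with generic eigenvalues are studied in \cite{MMP}.

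The work closest to ours is that of V.~Tarasov and A.~Varchenko \cite{TV}. They solve the rational qKZ equations, together with the compatible differential equations, by series of residues attached to an asymptotic zone. For the full flag variety their system is a vector form of \rf{i8} below, and the rational factor which we insert into \rf{i2} is, up to normalization, a summand of their weight function. Shifts that depend on the order of the indices also occur in the reproducing kernel of K.~Mimachi and M.~Noumi \cite{MN}. What we add is that integration over the imaginary cycle gives exactly the solution which is regular on all the walls $x_i=x_j$, and hence the wave function. Our proof uses none of the results of \cite{KK1,KK2,BCDK,TV}.

\medskip
{\bf 3.} Put $\theta_{ij}=1$ for $i>j$ and $\theta_{ij}=0$ for $i\le j$. Set $N(\la)=\prod_{i\ne j}\Gamma(\la_i-\la_j+g+\theta_{ij})$ and
\begin{equation}\label{i4}
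\begin{split}
E_\la(x)=\frac1{N(\la)}\int&\prod_{k=1}^{n-1}
\frac{\prod\limits_{i=1}^{k+1}\prod\limits_{a=1}^{k}\Gamma\big(\ga_{k+1,i}-\ga_{k,a}+\frac g2+\theta_{ia}\big)\Gamma\big(\ga_{k,a}-\ga_{k+1,i}+\frac g2+\theta_{ai}\big)}
{\prod\limits_{a\ne b}\Gamma(\ga_{k,a}-\ga_{k,b}+\theta_{ab})\,\Gamma(\ga_{k,a}-\ga_{k,b}+g+\theta_{ab})}\\
&\times\prod_{k=1}^n e^{(\ul\ga_k-\ul\ga_{k-1})x_k}\,d\ga ,
\end{split}
\end{equation}
with the same cycle as in \rf{i2}. The coordinates will vary in the tube
\[
\T_n=\{x\in\C^n:\ |\Im(x_i-x_j)|<2\pi\ \text{ for all } i,j\}.
\]
Let $s_{ij}$ exchange $x_i$ and $x_j$, and let $\rho_i=g(n+1-2i)/2$. The Cherednik operators are
\begin{equation}\label{i5}
D_i=\frac{\partial}{\partial x_i}+g\sum_{j\ne i}\frac{e^{x_{\min(i,j)}}}{e^{x_i}-e^{x_j}}\,(1-s_{ij})-\rho_i .
\end{equation}
Write $s_i$ for the transposition of $i$ and $i+1$. The dual operators act on functions of $\la$:
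\begin{gather}
(\sigma_if)(\la)=f(s_i\la)+g\,\frac{f(s_i\la)-f(\la)}{\la_i-\la_{i+1}},\qquad
(\tau f)(\la)=f(\la_n+1,\la_1,\dots,\la_{n-1}),\notag\\
Y_i=\sigma_i\cdots\sigma_{n-1}\,\tau\,\sigma_1\cdots\sigma_{i-1},\qquad i=1,\dots,n.\label{i7}
\end{gather}
We prove the following.

\begin{theorem}\label{T1}
The integral \rf{i4} converges absolutely for $\Re g>0$, $|\Re\la_i|<\frac12\Re g$, $x\in\T_n$. The function $E_\la(x)$ extends holomorphically to all $(g,\la,x)\in\C\times\C^n\times\T_n$. For every complex $g$ it is not identically zero, and
\begin{equation}\label{i8}
Y_i\,E_\la(x)=e^{x_i}E_\la(x),\qquad D_i\,E_\la(x)=\la_iE_\la(x),\qquad i=1,\dots,n.
\end{equation}
It is related to Opdam's function by
\begin{equation}\label{i9}
E_\la(x)=\prod_{k=1}^n\frac{\Gamma(g+1)}{\Gamma(kg+1)}\cdot G_\la(x).
\end{equation}
\end{theorem}

To pass to spin, write $x_w=(x_{w(1)},\dots,x_{w(n)})$ for $w\in S_n$, and similarly $\la_w$. Consider the $\operatorname{End}V$-valued function
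\begin{equation}\label{i10}
F_\la(x)=\sum_{w\in S_n}E_\la(x_w)\,P_w .
\end{equation}
Define matrices $R_w(\la)$ by
\begin{equation}\label{i11}
R_{s_i}(\la)=\frac{(\la_i-\la_{i+1})P_{i,i+1}+g}{\la_i-\la_{i+1}+g},\qquad R_{vw}(\la)=R_v(\la)R_w(\la_v).
\end{equation}
These rules are consistent by the unitarity of Yang's matrix and the Yang--Baxter equation. Put $R_I=R_{w_I}$, where the permutation $w_I$ lists first $I$ and then its complement, both in increasing order. The dual Hamiltonians of the spin model are
\begin{equation}\label{i12}
({\cal H}_rf)(\la)=\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{\la_i-\la_j+g}{\la_i-\la_j}\;f(\la+\ve_I)\,R_I(\la+\ve_I)\,R_I(\la)^{-1}.
\end{equation}
They are the rational version of the spin Ruijsenaars--Macdonald operators of \cite{LPS}.

\begin{theorem}\label{T2}
For every representation $V$, every $g\in\C$ and $x\in\T_n$,
\begin{equation}\label{i13}
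{\cal H}_rF_\la(x)=e_r(e^{x_1},\dots,e^{x_n})\,F_\la(x),\qquad r=1,\dots,n.
\end{equation}
For real distinct $x_i$, the columns of $\prod_{i<j}|\sh\frac{x_i-x_j}{2}|^g\,F_\la(x)$ are eigenfunctions of \rf{i1} with the eigenvalue $-\sum\la_i^2$. For generic $\la$ they are linearly independent functions. If $V$ is the trivial representation, then
\begin{equation}\label{i14}
\Phi_\la(x)=\prod_{k=1}^{n-1}k!\ \prod_{i\ne j}\Gamma(\la_i-\la_j+g)\cdot F_\la(x),
\end{equation}
and \rf{i13} becomes \rf{i3}.
\end{theorem}

Thus the theorem of \cite{KK2} is the case of trivial $V$ and $g>1$. Theorem \ref{T3} below gives a form of the dual equations which involves no analytic continuation in $\la$.

The paper is organized as follows. Section 2 collects the properties of Opdam's function that we need and relates the operators \rf{i7} and \rf{i12}. This material is essentially known. Section 3 contains the proofs of the theorems. They rest on two rules for transforming a one-step Mellin--Barnes integral. Section 4 treats two particles. Two estimates and a determinant identity are proved in the Appendix.

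\section{Cherednik operators}

{\bf 1. Opdam's function.} By \cite[Theorem 3.15]{O}, for $g\ge0$ and any $\la\in\C^n$ there is a unique function $G_\la(x)$, holomorphic near $x=0$, such that
\begin{equation}\label{c1}
D_iG_\la=\la_iG_\la\quad(i=1,\dots,n),\qquad G_\la(0)=1 .
\end{equation}
(It is Opdam's function of type $A_{n-1}$ multiplied by $e^{\ul\la\,\ul x/n}$.) Introduce the closed discrete set
\[
\Sigma=\{-d/q:\ d,q\in\Z,\ d\ge0,\ 1\le q\le n^2\}.
\]

\begin{lemma}\label{L1}
The function $G_\la(x)$ extends holomorphically to $g\in\C\setminus\Sigma$, $\la\in\C^n$, $x\in\T_n$, and the extension satisfies \rf{c1}. For $g$ and $x$ in compact subsets of these domains there is a constant $M$ such that
\begin{equation}\label{c2}
|G_\la(x)|\le M(1+\|\la\|)^M\exp\max_{w\in S_n}\Re(\la,x_w),\qquad\la\in\C^n .
\end{equation}
\end{lemma}
Here $(\la,x)=\sum\la_ix_i$. The proof is in the Appendix.

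We also need uniqueness for vector valued solutions.

\begin{lemma}\label{L2}
Let $g\notin\Sigma$ and let $U$ be a finite dimensional $S_n$-module. Let $s_{ij}$ in \rf{i5} act on $U$-valued functions both through the argument and through the value. Suppose that $u(x)$ is holomorphic near $0$ and that $D_iu=\la_iu$ off the walls, for all $i$. Then $u(0)$ is $S_n$-invariant and $u(x)=G_\la(x)u(0)$.
\end{lemma}
{\it Proof}. Put $b(t)=t/(1-e^{-t})$. The equation $\sum x_i(D_i-\la_i)u=0$ reads
\begin{equation}\label{c3}
\sum_ix_i\frac{\partial u}{\partial x_i}+g\sum_{i<j}b(x_i-x_j)(1-s_{ij})u=(\la+\rho,x)\,u .
\end{equation}
If $u\ne0$, its lowest homogeneous component $u_d$ therefore satisfies $(d+g\Omega)u_d=0$, where $\Omega=\sum_{i<j}(1-s_{ij})$. In any finite dimensional representation of $S_n$ the central element $\Omega$ is diagonalizable, its eigenvalues are integers between $0$ and $n(n-1)$, and its kernel consists of the invariants. Since $g\notin\Sigma$, we get that $d=0$ and that $u(0)$ is invariant. Then $u-G_\la u(0)$ is a solution vanishing at $0$, so it is zero. \qed

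\noindent
{\bf 2. Duality.} Let $(\omega f)(x)=e^{x_1}f(x_2,\dots,x_n,x_1)$. Directly from \rf{i5},
\begin{gather*}
D_{i+1}s_i=s_iD_i+g,\qquad D_js_i=s_iD_j\quad(j\ne i,i+1),\\
D_{i+1}\,\omega=\omega D_i\quad(i<n),\qquad D_1\omega=\omega(D_n+1),\qquad \sum_iD_i=\sum_i\frac\partial{\partial x_i}.
\end{gather*}
Hence $((\la_i-\la_{i+1})s_i+g)G_\la$ and $\omega G_\la$ are joint eigenfunctions of the $D_j$, with the eigenvalues $s_i\la$ and $(\la_n+1,\la_1,\dots,\la_{n-1})$. Comparing values at $0$, we obtain Cherednik's relations \cite{C}
\begin{equation}\label{c4}
\sigma_i\,G_\la(x)=G_\la(s_ix),\qquad \tau\,G_\la(x)=e^{x_1}G_\la(x_2,\dots,x_n,x_1).
\end{equation}
Similarly, if a scalar $c$ is added to all the entries of $x$ or of $\la$, then
\begin{equation}\label{c5}
G_\la(x+c)=e^{c\ul\la}\,G_\la(x),\qquad G_{\la+c}(x)=e^{c\ul x}\,G_\la(x).
\end{equation}

By \rf{c4}, a word in $\sigma_i,\tau^{\pm1}$ acts on $G$ as the reversed word in $s_i,\omega^{\pm1}$. The operator $s_{i-1}\cdots s_1\,\omega\,s_{n-1}\cdots s_i$ is multiplication by $e^{x_i}$, and so
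\begin{equation}\label{c6}
Y_i\,G_\la(x)=e^{x_i}G_\la(x).
\end{equation}
The functions $G_\mu$ with distinct $\mu$ are linearly independent. Therefore a word in $\sigma_i,\tau^{\pm1}$ is the identity whenever the reversed word in $s_i,\omega^{\pm1}$ is. This holds for $g\notin\Sigma$, and by continuity for all $g$. Thus $s_i\mapsto\sigma_i$, $\tau\mapsto\tau$ defines a representation of the group generated by the permutations $(wf)(\la)=f(\la_w)$ and the unit shifts of the $\la_i$. In it, $Y_i$ is the image of the shift of $\la_i$. We write $\sigma_w$ for the image of $w\in S_n$. In particular, the $Y_i$ commute with each other, and $e_r(Y)=e_r(Y_1,\dots,Y_n)$ commutes with all $\sigma_i$.

\medskip\noindent
{\bf 3. Restriction to spin.} Let $\cal M$ be the space of meromorphic $\operatorname{End}V$-valued functions $f(\la)$ with $\sigma_if=fP_{i,i+1}$ for all $i$. By \rf{i11} this condition is equivalent to
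\begin{equation}\label{c7}
f(\la_w)=f(\la)R_w(\la),\qquad w\in S_n .
\end{equation}

\begin{lemma}\label{L3}
If $f\in\cal M$, then $e_r(Y)f={\cal H}_rf$.
\end{lemma}
{\it Proof}. Let $v_I$ be the shortest permutation taking $I_0=\{n-r+1,\dots,n\}$ to $I$. The shift by $\ve_I$ equals $v_I\tau^rv_I'$ for some $v_I'\in S_n$, and $v'_{[r]}=1$. Hence
\[
e_r(Y)=\sum_{|I|=r}\sigma_{v_I}\tau^r\sigma_{v_I'} .
\]
On $\cal M$ the last factor acts as right multiplication by a constant matrix. The first factor is a combination, with rational coefficients, of $v_I$ and of shorter permutations. By \rf{c7}, $(w\tau^rf)(\la)$ equals $f(\la+\ve_{w(I_0)})$ times a rational matrix. Thus
\[
(e_r(Y)f)(\la)=\sum_{|I|=r}f(\la+\ve_I)B_I(\la),\qquad f\in\cal M,
\]
with rational matrices $B_I$ independent of $f$. These matrices are unique. Indeed, for generic $\la$ the points $\la+\ve_I$ lie in different free $S_n$-orbits, so the elements $\sum_wq(\la_w)R_w(\la)^{-1}$ of $\cal M$, with $q$ a matrix polynomial, take arbitrary values at these points.

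The equality $w(I_0)=[r]$ forces the length of $w$ to be at least $r(n-r)$, and $v_I$ is shorter than that unless $I=[r]$. So $B_{[r]}$ is the leading coefficient of $\sigma_{v_{[r]}}$:
\[
B_{[r]}(\la)=\prod_{i\le r<j}\frac{\la_i-\la_j+g}{\la_i-\la_j}.
\]
Finally, $e_r(Y)f$ lies in $\cal M$, so its value at $\la$ is its value at $\la_{w_I}$ times $R_I(\la)^{-1}$. Comparing the terms with $f(\la+\ve_I)$ gives $B_I(\la)=B_{[r]}(\la_{w_I})R_I(\la+\ve_I)R_I(\la)^{-1}$. \qed

\section{Dual Hamiltonians}

{\bf 1. Kernels and contours.} Call $\la\in\C^n$ {\it admissible} if $\la_i-\la_j+g\notin\Z_{\le0}$ for all $i,j$, including $i=j$. For such $\la$ choose a contour $C$, going upwards and vertical outside a compact set, which has the points
\begin{equation}\label{d1}
\la_i+\tfrac g2+l\ \text{ on its right},\qquad \la_i-\tfrac g2-l\ \text{ on its left}\qquad(i\in[n],\ l=0,1,\dots).
\end{equation}

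The numbers $\frac12,1,\frac32,\dots,n+\frac12$ will be called {\it sites}. To a site $j$ we attach the function
\[
\kappa_j(t)=\prod_{i=1}^n\Gamma\big(\la_i-t+\tfrac g2+\theta_{ij}\big)\,\Gamma\big(t-\la_i+\tfrac g2+\theta_{ji}\big).
\]
For integer $j$ we have
\begin{equation}\label{d2}
\kappa_{j-\frac12}=\big(\la_j-t+\tfrac g2\big)\kappa_j,\qquad
\kappa_{j+\frac12}=\big(t-\la_j+\tfrac g2\big)\kappa_j,\qquad
\kappa_{j-\frac12}+\kappa_{j+\frac12}=g\,\kappa_j ,
\end{equation}
while the two extreme sites are related by
\begin{equation}\label{d3}
\kappa_{\frac12}(t+1)=\kappa_{n+\frac12}(t).
\end{equation}
Let $m=n-1$ or $m=n$. For a set of sites $S=\{j_1<\dots<j_m\}$ define the kernel
\begin{equation}\label{d4}
K_S(\la,\nu)=\frac1{N(\la)}\prod_{1\le a<b\le m}\frac{\sin\pi(\nu_a-\nu_b)}{\pi}\ \prod_{a=1}^m\kappa_{j_a}(\nu_a).
\end{equation}
The product of sines equals $\prod_{a\ne b}\Gamma(\nu_a-\nu_b+\theta_{ab})^{-1}$. For $g\notin\Sigma$ put
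\begin{equation}\label{d5}
J(j_1,\dots,j_m\,|\,\xi_1,\dots,\xi_m)=\int_{C^m}K_S(\la,\nu)\,G_\nu(\xi)\,d\nu .
\end{equation}
We say that in this integral the coordinate $\xi_a$ {\it occupies} the site $j_a$.

By Stirling's formula and \rf{c2}, in any vertical strip and away from the poles the integrand is bounded by a polynomial times
\[
\exp\Big\{\big(\max_a|\Im\xi_a|-\pi(n-m+1)\big)\sum_a|\Im\nu_a|\Big\}.
\]
So \rf{d5} converges, locally uniformly, for $\xi\in\T_m$ with $|\Im\xi_a|<\pi(n-m+1)$. In this domain we may differentiate under the integral sign and move the contours horizontally.

The next lemma says that a coordinate passes freely through an occupied integer site, and acquires an exponential factor when it goes from one extreme site to the other.

\begin{lemma}\label{L4}
For integer $j$,
\begin{equation}\label{d6}
J(\dots,j-\tfrac12,j,\dots|\dots,\xi_a,\xi_{a+1},\dots)=J(\dots,j,j+\tfrac12,\dots|\dots,\xi_{a+1},\xi_a,\dots),
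\end{equation}
where the displayed entries stand in positions $a$ and $a+1$. Moreover,
\begin{equation}\label{d7}
J(\tfrac12,j_2,\dots,j_m\,|\,\xi_1,\dots,\xi_m)=e^{\xi_1}\,J(j_2,\dots,j_m,n+\tfrac12\,|\,\xi_2,\dots,\xi_m,\xi_1).
\end{equation}
\end{lemma}
{\it Proof}. By \rf{d2}, the kernels on the two sides of \rf{d6} are $W\ell$ and $W\ell'$, where
\[
\ell=\la_j-\nu_a+\tfrac g2,\qquad \ell'=\nu_{a+1}-\la_j+\tfrac g2,
\]
and $W$ is antisymmetric in $\nu_a,\nu_{a+1}$. In particular $W/(\nu_a-\nu_{a+1})$ is symmetric and regular on $C^m$. On the left hand side write $G_\nu(\xi)=\sigma_aG_\nu(s_a\xi)$, using \rf{c4}, and exchange $\nu_a$ and $\nu_{a+1}$ in the terms containing $G_{s_a\nu}$. We obtain the integral of $W\,G_\nu(s_a\xi)$ multiplied by
\[
-\ell(s_a\nu)+g\,\frac{\ell(s_a\nu)-\ell(\nu)}{\nu_a-\nu_{a+1}}=-\big(\la_j-\nu_{a+1}+\tfrac g2\big)+g=\ell' .
\]
This proves \rf{d6}.

On the left hand side of \rf{d7} substitute $\nu=(\nu'_m+1,\nu'_1,\dots,\nu'_{m-1})$. The product of sines keeps its form, because $\sin\pi(\nu'_m+1-\nu'_b)=\sin\pi(\nu'_b-\nu'_m)$. By \rf{d3} and \rf{c4} we get the integrand of the right hand side, with $\nu_m'$ running over $C-1$. Its only poles in $\nu'_m$ are those of $\kappa_{n+1/2}$, namely $\la_i+\frac g2+l$ and $\la_i-\frac g2-1-l$ with $l\ge0$. Both $C-1$ and $C$ separate these two series, so $C-1$ can be replaced by $C$. \qed

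\noindent
{\bf 2. Proof of Theorem \ref{T1}.} The main step is a branching formula in which any one of the coordinates may be split off.

\begin{proposition}\label{P1}
Let $g\notin\Sigma$, let $\la$ be admissible and $x\in\T_n$. For each $p\in[n]$,
\begin{equation}\label{d8}
\int_{C^{n-1}}K_{[n]\setminus\{p\}}(\la,\nu)\,e^{(\ul\la-\ul\nu)x_p}\,G_\nu(x_1,\dots,\widehat{x_p},\dots,x_n)\,d\nu=\frac{\Gamma(g+1)}{\Gamma(ng+1)}\,G_\la(x).
\end{equation}
\end{proposition}

We first deduce the theorem from it. Absolute convergence of \rf{i4} is checked in the Appendix. In the domain of convergence we may take $C=\imath\R$ for every row, and Fubini's theorem gives
\begin{equation}\label{d9}
E_\la(x)=\int_{C^{n-1}}K_{[n-1]}(\la,\nu)\,e^{(\ul\la-\ul\nu)x_n}\,E_\nu(x')\,d\nu,\qquad x'=(x_1,\dots,x_{n-1}).
\end{equation}
For $n=1$ both $E$ and $G$ equal $e^{\la_1x_1}$, so Proposition \ref{P1} yields \rf{i9} by induction. By Lemma \ref{L1}, this continues $E$ to all $g\notin\Sigma$, $\la\in\C^n$, $x\in\T_n$. The continuation satisfies \rf{i8} by \rf{c1} and \rf{c6}, and it satisfies \rf{d9} for admissible $\la$.

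Now let $g_0\in\C$ be arbitrary. We show by induction on $n$ that $E$ is holomorphic and not identically zero at $g=g_0$. By the induction hypothesis and the maximum principle in $g$, the function $E_\nu(x')$ obeys the bound \rf{c2} uniformly for $g$ near $g_0$. Take $\la$ such that neither $\la_i-\la_j$ nor $\la_i-\la_j+g_0$ is an integer for $i\ne j$. For $g\ne g_0$ close to $g_0$, move all the contours in \rf{d9} to a line $\Re\nu_a=L$ which lies far to the right and avoids the poles. The result is a finite sum. In each term, every variable $\nu_a$ is either integrated over this line or placed at a simple pole
\begin{equation}\label{d10}
\nu_a=\la_i+\tfrac g2+l,\qquad l\ge\theta_{ia}.
\end{equation}
The residue of $\kappa_a/\Gamma(g)$ at this pole is the polynomial $\Gamma(g+l+\theta_{ai})/\Gamma(g)$ times a function regular at $g_0$. So all the terms are regular at $g_0$. The negative Laurent coefficients of $E$ at $g_0$ are holomorphic in $(\la,x)$ and vanish for a dense set of $\la$. Hence they vanish identically. Thus $E$ is holomorphic at $g_0$, and \rf{i8} holds there by continuity.

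Suppose in addition that $\Re\la_n\ge\Re\la_i$ for all $i$, and let $x_n\to+\infty$ in the same finite sum, with $x'$ real and fixed. If $L$ is large, the terms which contain an integration are negligible. A term in which two variables are placed at poles \rf{d10} with the same $i$ vanishes, because of the sines in \rf{d4}. Among the remaining terms, $\Re\ul\nu$ is minimal only when all $l$ are zero. This forces $i\le a$ for every $a$, that is, $\nu_a=\la_a+\frac g2$. Evaluating this residue we find, also at $g=g_0$,
\begin{equation}\label{d11}
\lim_{x_n\to+\infty}e^{\left(\frac{(n-1)g}2-\la_n\right)x_n}E_\la(x)=\prod_{a<n}\frac{\Gamma(\la_n-\la_a+1)}{\Gamma(\la_n-\la_a+g+1)}\;E_{(\la_1,\dots,\la_{n-1})+\frac g2}(x').
\end{equation}
By induction the right hand side is not identically zero. \qed

\noindent
{\it Proof of Proposition \ref{P1}}. Denote the left hand side of \rf{d8} by $u_p(x)$. By \rf{c5}, it is $e^{\ul\la x_p}$ times the integral \rf{d5} in which $x_j-x_p$ occupies the site $j$, for each $j\ne p$. So $u_p$ is holomorphic in $\T_n$. Regard $u=(u_1,\dots,u_n)$ as a function with values in the permutation module $\C^n$. We claim that $D_iu=\la_iu$ in the sense of Lemma \ref{L2}.

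Fix $p$ and $i\ne p$, and put $z=e^{x_i-x_p}$. Keep the factor $e^{\ul\la x_p}$, keep each $x_j-x_p$ with $j\ne i,p$ at its site $j$, and let only the coordinate $x_i-x_p$ move. When it occupies the site $i$, the resulting expression is $u_p(x)$. When it occupies the site $p$, the expression is
\[
\tilde u=u_i(s_{ip}x),
\]
which is the $p$-th component of $s_{ip}u$. Denote the expression by $A^\pm$ when the moving coordinate occupies $i\pm\frac12$, and by $B^\pm$ when it occupies $p\pm\frac12$. The last relation in \rf{d2} gives
\[
A^-+A^+=g\,u_p,\qquad B^-+B^+=g\,\tilde u .
\]
All integer sites other than $i$ and $p$ are occupied. So Lemma \ref{L4} connects these expressions along both arcs between $i$ and $p$, the direct one and the one through the extreme sites:
\[
A^+=B^-,\quad A^-=zB^+\quad\text{if } i<p;\qquad\qquad A^-=B^+,\quad B^-=zA^+\quad\text{if } i>p .
\]
Eliminating $B^\pm$, we get
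\begin{equation}\label{d12}
A^-=\frac{g\,(u_p-\tilde u)}{1-z^{-1}}\quad\text{if } i<p;\qquad\qquad A^+=\frac{g\,(u_p-\tilde u)}{1-z}\quad\text{if } i>p .
\end{equation}

Let $a$ be the position of $i$ in $[n]\setminus\{p\}$, and let $D'_a$ be the Cherednik operator in the $n-1$ variables $x_j$, $j\ne p$. Separating the term $j=p$ in \rf{i5} and using \rf{d12}, we obtain
\[
(D_iu)_p=D'_au_p-\tfrac g2u_p+A^-\quad\text{if } i<p;\qquad
(D_iu)_p=D'_au_p+\tfrac g2u_p-A^+\quad\text{if } i>p .
\]
The operator $D_a'$ inserts the factor $\nu_a$ into the integral $u_p$. By \rf{d2}, $A^-$ and $A^+$ are obtained by inserting $\la_i-\nu_a+\frac g2$ and $\nu_a-\la_i+\frac g2$. In both cases the result is $(D_iu)_p=\la_iu_p$. The remaining equation, with $i=p$, follows because $\sum_iD_i=\sum_i\partial/\partial x_i$ multiplies $u_p$ by $\ul\la$. This proves the claim.

By Lemma \ref{L2}, $u_p(x)=c\,G_\la(x)$, where $c=u_p(0)$ does not depend on $p$. To find $c$ we use an identity whose proof is given in the Appendix.

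\begin{lemma}\label{L5}
For $\nu\in\C^{n-1}$,
\[
\sum_{p=1}^n\sum_{w\in S_{n-1}}K_{[n]\setminus\{p\}}(\la,\nu_w)=
\frac{\prod_{i,a}\Gamma\big(\la_i-\nu_a+\frac g2\big)\Gamma\big(\nu_a-\la_i+\frac g2\big)}{\prod_{a\ne b}\Gamma(\nu_a-\nu_b)\ \prod_{i\ne j}\Gamma(\la_i-\la_j+g)} .
\]
\end{lemma}

Gustafson's integral \cite[Theorem 5.1]{G} states that, for contours separating the two series of poles,
\[
\int\frac{\prod_{i=1}^n\prod_{a=1}^{n-1}\Gamma(\alpha_i-\nu_a)\Gamma(\beta_i+\nu_a)}{\prod_{a\ne b}\Gamma(\nu_a-\nu_b)}\prod_{a=1}^{n-1}\frac{d\nu_a}{2\pi\imath}
=\frac{(n-1)!\,\prod_{i,j=1}^n\Gamma(\alpha_i+\beta_j)}{\Gamma(\ul\alpha+\ul\beta)} .
\]
Take $\alpha_i=\frac g2+\la_i$ and $\beta_i=\frac g2-\la_i$, and recall that our measure $d\nu$ contains the factor $\Gamma(g)^{1-n}$. Lemma \ref{L5} then gives $nc=\sum_pu_p(0)=\Gamma(g)/\Gamma(ng)$. Hence $c=\Gamma(g+1)/\Gamma(ng+1)$. \qed

\begin{remark}
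In {\rm\cite{KK2}} the condition $g>1$ is needed to put several differently shifted integrals on one straight contour. In the proof of Proposition \ref{P1} the only shift of an integration variable occurs in \rf{d7}, and it is applied to a single integral.
\end{remark}

\noindent
{\bf 3. Proof of Theorem \ref{T2}.} By \rf{i9} and continuity, $E$ satisfies \rf{c4} for all $g$. Hence $\sigma_iE_\la(x_w)=E_\la(x_{ws_i})$, and therefore $F\in\cal M$. By \rf{i8}, each summand of \rf{i10} is an eigenfunction of $e_r(Y)$ with the eigenvalue $e_r(e^{x_1},\dots,e^{x_n})$. Lemma \ref{L3} now gives \rf{i13}.

For the Hamiltonian we use the standard formula (see e.g.\ \cite{S})
\[
\sum_iD_i^2=\sum_i\frac{\partial^2}{\partial x_i^2}+g\sum_{i<j}\Big\{\cth\frac{x_i-x_j}2\Big(\frac\partial{\partial x_i}-\frac\partial{\partial x_j}\Big)-\frac{1-s_{ij}}{2\sh^2\frac{x_i-x_j}2}\Big\}+(\rho,\rho).
\]
This operator commutes with permutations of the coordinates, so it multiplies $F_\la$ by $\sum\la_i^2$. Since $F_\la(s_{ij}x)=P_{ij}F_\la(x)$, we may replace $s_{ij}$ in it by $P_{ij}$. Conjugation by $\prod_{i<j}|\sh\frac{x_i-x_j}2|^g$ then turns it into $-H$.

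For generic $\la$ the $n!$ functions $E_{\la_w}(x)$ are nonzero and have distinct eigenvalues. By \rf{c4} they lie in the span of the $n!$ functions $E_\la(x_w)$. So the latter are linearly independent, and hence so are the columns of $F_\la$.

Finally, let $\Re g>0$. Group the terms of \rf{i10} according to $p=w^{-1}(n)$, and apply Proposition \ref{P1} with this $p$. Writing $\zeta_p$ for the permutation with the values $1,\dots,p-1,n,p,\dots,n-1$, we get the recursion
\begin{equation}\label{d13}
F_\la(x)=\int_{C^{n-1}}e^{(\ul\la-\ul\nu)x_n}\,F_\nu(x')\sum_{p=1}^nK_{[n]\setminus\{p\}}(\la,\nu)\,P_{\zeta_p}\ d\nu,
\end{equation}
where $F_\nu(x')$ corresponds to the restriction of $V$ to $S_{n-1}$. If $V$ is trivial, then $F_\nu$ is symmetric in $\nu$ by \rf{c7}. So the kernel in \rf{d13} may be replaced by the right hand side of Lemma \ref{L5} divided by $(n-1)!$. Iterating, we get \rf{i14}, which also continues $\Phi$ meromorphically in $\la$ and $g$. The shift by $\ve_I$ multiplies $\prod_{i\ne j}\Gamma(\la_i-\la_j+g)$ by
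\[
(-1)^{r(n-r)}\prod_{i\in I,\,j\notin I}\frac{\la_i-\la_j+g}{\la_i-\la_j+1-g}.
\]
Since $r(n-r)\equiv r(n-1)$ modulo $2$, the relations \rf{i13} and \rf{i3} are equivalent. \qed

\begin{remark}
For $g>0$ the inversion formula of {\rm\cite{O,C}} expands any smooth compactly supported function on $\R^n$ in the functions $G_\la$, $\la\in\imath\R^n$. Apply it to the components of such a function $f$ with values in $V$ and $f(s_{ij}x)=P_{ij}f(x)$. Since $f(x)=\frac1{n!}\sum_wP_wf(x_w)$, we see that $f$ is a superposition of the columns of $F_\la$. In this sense the wave functions of Theorem \ref{T2} are complete.
\end{remark}

\noindent
{\bf 4. Integral form of the dual equations.} The case $m=n$ of Lemma \ref{L4} gives a nonsymmetric counterpart of the dual Baxter operator of \cite{BCDK}, together with $n$ integral operators which detect the individual coordinates. For $\Re g>0$ and imaginary $\la$ they involve only imaginary values of the spectral variables.

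\begin{theorem}\label{T3}
Let $\la$ be admissible and $|\Im(x_j-y)|<\pi$ for all $j$. Then
\begin{equation}\label{d14}
\int_{C^n}K_{[n]}(\la,\nu)\,e^{(\ul\la-\ul\nu)y}\,E_\nu(x)\,d\nu=\prod_{j=1}^n\Big(2\ch\frac{x_j-y}2\Big)^{-g}E_\la(x).
\end{equation}
If the factor $\la_i-\nu_i+\frac g2$ is inserted into the integral, the right hand side is multiplied by $g/(1+e^{y-x_i})$.
\end{theorem}
{\it Proof}. By analyticity we may assume that $g\notin\Sigma$, that $\la$ is generic and that $y$ is real, and we may replace $E$ by $G$. The left hand side $u$ is then $e^{\ul\la y}$ times the integral \rf{d5} in which $x_j-y$ occupies the site $j$, for all $j$. Let $A^\pm$ be obtained from $u$ by moving $x_i-y$ to the site $i\pm\frac12$. Then $A^-+A^+=gu$ by \rf{d2}, and $A^-=e^{x_i-y}A^+$ by Lemma \ref{L4}. Hence $A^-=gu/(1+e^{y-x_i})$, which is the second assertion. It follows that
\[
D_iu=\big(\la_i+\tfrac g2\big)u-A^-=\Big(\la_i-\frac g2\tanh\frac{x_i-y}2\Big)u .
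\]
By Lemma \ref{L2}, $\prod_j(2\ch\frac{x_j-y}2)^g\,u=c\,G_\la(x)$ with $c$ independent of $x$. A common translation of $x$ and $y$ shows that $c$ does not depend on $y$ either.

Let $y\to+\infty$ and argue as in the derivation of \rf{d11}. The leading residue is at $\nu=\la+\frac g2$, and now all the Gamma factors cancel. So $e^{ngy/2}u$ tends to $G_{\la+g/2}(x)=e^{g\ul x/2}G_\la(x)$, and $c=1$. \qed

\section{Example: two particles}

Put $\mu=\la_1-\la_2$ and $t=x_1-x_2$. For $n=2$ formula \rf{i4} reads
\[
\begin{split}
E_\la(x)={}&\frac1{\Gamma(g)\Gamma(g+\mu)\Gamma(g+1-\mu)}\int_{\imath\R}e^{sx_1+(\la_1+\la_2-s)x_2}\\
&\times\Gamma\big(\la_1-s+\tfrac g2\big)\Gamma\big(s-\la_1+\tfrac g2\big)\Gamma\big(\la_2-s+\tfrac g2+1\big)\Gamma\big(s-\la_2+\tfrac g2\big)\frac{ds}{2\pi\imath}.
\end{split}
\]
Let $\varphi^{(g)}_\mu(t)={}_2F_1\big(g+\mu,g-\mu;g+\frac12;-\sh^2\frac t4\big)$. Splitting \rf{c1} into even and odd parts and using \rf{i9}, we find
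\begin{equation}\label{e1}
E_\la(x)=\frac{\Gamma(g+1)}{\Gamma(2g+1)}\,e^{\frac12(\la_1+\la_2)(x_1+x_2)}\Big\{\varphi^{(g)}_\mu(t)+\frac{\mu+g}{2g+1}\,\sh\frac t2\ \varphi^{(g+1)}_\mu(t)\Big\}.
\end{equation}
For generic parameters this function is singular at $t=\pm2\pi\imath$, so the constant $2\pi$ in the definition of the tube cannot be increased.

The two dual equations in \rf{i8} are
\begin{align*}
\frac{\mu+g}{\mu}\,E_{\la_1+1,\la_2}-\frac g\mu\,E_{\la_2+1,\la_1}&=e^{x_1}E_{\la_1,\la_2},\\
\frac{\mu-1-g}{\mu-1}\,E_{\la_1,\la_2+1}+\frac g{\mu-1}\,E_{\la_2+1,\la_1}&=e^{x_2}E_{\la_1,\la_2}.
\end{align*}
With $R(\mu)=(\mu P_{12}+g)/(\mu+g)$, the first equation \rf{i13} becomes
\[
\frac{\mu+g}\mu\,F_{\la_1+1,\la_2}+\frac{\mu-g}\mu\,F_{\la_1,\la_2+1}\,R(\mu-1)R(-\mu)=(e^{x_1}+e^{x_2})\,F_{\la_1,\la_2}.
\]
For $P_{12}=1$ only the first summand of \rf{e1} survives in $F$, and we recover the two-particle example of \cite{KK2}. For $P_{12}=-1$ only the second one survives, and $F_\la/(\mu+g)$ satisfies the scalar equation with the coupling constant $g+1$.

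\appendix
\section{Proofs of auxiliary statements}

{\bf 1. Proof of Lemma \ref{L1}.} We restrict \rf{c3} to rays, in the spirit of \cite[Section 6]{O}. For $g>0$ and small $x$, the vector $f(t)=(G_\la(tx_w))_{w\in S_n}$ satisfies
\begin{equation}\label{a1}
tf'=\big(-g\Omega+t\Lambda+tB(t)\big)f,\qquad f(0)=(1,\dots,1).
\end{equation}
Here $\Omega$ acts in the regular representation and $\Lambda$ is the diagonal matrix with the entries $(\la,x_w)$. The matrix $B(t)=\sum B_kt^k$ does not depend on $\la$ and is holomorphic in $(t,x,g)$ as long as $tx\in\T_n$.

Now consider \rf{a1} for $g$ and $x$ in compact subsets of $\C\setminus\Sigma$ and $\T_n$. The Taylor coefficients of $f$ are determined by
\[
(d+g\Omega)f_d=\Lambda f_{d-1}+\sum_{k<d}B_kf_{d-1-k},\qquad \|(d+g\Omega)^{-1}\|\le M_1/d\quad(d\ge1).
\]
So the series for $f$ is majorized by $\|f(0)\|\exp\big\{M_1\big(\|\Lambda\|t+\sum_k\|B_k\|\frac{t^{k+1}}{k+1}\big)\big\}$. It converges in a disc independent of $\la$, and it is bounded uniformly in $\la$ at the point $t_0=c/(1+\|\la\|)$, for a small constant $c>0$. The linear equation \rf{a1} continues $f$ along $[t_0,1]$, where
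\[
\frac{d}{dt}\log\|f\|\le\frac{M_2}t+\max_w\Re(\la,x_w).
\]
Hence $f(1)$ is holomorphic in $(g,\la,x)$ and obeys \rf{c2}. Its component with $w=1$ is the required extension, and \rf{c1} persists by analyticity. \qed

\noindent
{\bf 2. Convergence of \rf{i2} and \rf{i4}.} Put $y_{k,a}=\Im\ga_{k,a}$ for $k<n$. Since $\la$ is fixed, we may set $y_{n,i}=0$ at the cost of a bounded factor. Let $p_k=\ul y_k-\ul y_{k-1}$. By Stirling's formula, either integrand is bounded by a polynomial times $\exp(-\pi Q-\sum_kp_k\Im x_k)$, where
\[
Q=\sum_{k=1}^{n-1}\Big(\sum_{i,a}|y_{k+1,i}-y_{k,a}|-2\sum_{a<b}|y_{k,a}-y_{k,b}|\Big).
\]
For $t>0$ let $U_k(t)$ be the number of $a$ with $y_{k,a}>t$, and for $t<0$ the number of $a$ with $y_{k,a}<t$. Then $U_0=U_n=0$. Counting the pairs separated by $t$, we get
\[
\begin{split}
Q&=\int_\R\sum_{k=1}^{n-1}\big(U_{k+1}(k-U_k)+U_k(k+1-U_{k+1})-2U_k(k-U_k)\big)\,dt\\
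&=\int_\R\sum_{k=1}^n(U_k-U_{k-1})^2\,dt\ \ge\ \int_\R\sum_{k=1}^n|U_k-U_{k-1}|\,dt .
\end{split}
\]
The last integral is at least $\sum_k|p_k|$. It is also at least $2\sum_a|y_{k,a}|$, for every $k$. As $\sum_kp_k=0$, we may subtract a common constant from all $\Im x_k$, and for $x\in\T_n$ we can arrange in this way that $|\Im x_k|\le\pi-\delta$ with $\delta>0$. The exponent is then at most $-\delta Q$, and the integrals converge absolutely. \qed

\noindent
{\bf 3. Proof of Lemma \ref{L5}.} For $j\in[n]$ let
\[
f_j(t)=\prod_{i>j}\big(\la_i-t+\tfrac g2\big)\prod_{i<j}\big(t-\la_i+\tfrac g2\big).
\]
After cancelling the Gamma functions, the lemma becomes the identity
\begin{equation}\label{a2}
\sum_{p=1}^n\det\big(f_j(\nu_a)\big)_{j\ne p,\ a<n}=\prod_{a<b<n}(\nu_b-\nu_a)\prod_{i<j}(\la_j-\la_i+g).
\end{equation}
Each $f_j$ has degree $n-1$. So, with one more variable $\nu_n$,
\[
\det\big(f_j(\nu_a)\big)_{j,a=1}^n=c\prod_{a<b\le n}(\nu_b-\nu_a),
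\]
where $c$ does not depend on $\nu$. At $\nu_a=\la_a+\frac g2$ the matrix is triangular, with the diagonal entries $\prod_{i>j}(\la_i-\la_j)\prod_{i<j}(\la_j-\la_i+g)$. Hence $c=\prod_{i<j}(\la_j-\la_i+g)$. Expand the determinant along the column $a=n$ and compare the coefficients of $\nu_n^{n-1}$. The leading coefficient $(-1)^{n-p}$ of $f_p$ cancels the sign of the cofactor, and we obtain \rf{a2}. \qed

\end{document}
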